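\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\G}{\mathbf G}
\newcommand{\Ga}{\Gamma}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FH}{\mathfrak H}
\newcommand{\FT}{\mathfrak T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ralg}{\RR_{\mathrm{alg}}}
\newcommand{\Rae}{\RR_{\mathrm{an},\exp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
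\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Definability of period maps without the $SL_2$-orbit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper contains:

$1)$ A short proof of the theorem of Bakker, Klingler and Tsimerman that period maps of pure polarized variations of integral Hodge structures are definable in $\Rae$. It starts from the curvature formulas and the nilpotent orbit theorem. It uses no $SL_2$-orbit theorem, even in one variable, no limit mixed Hodge structure, and no Hodge norm estimate.

$2)$ A direct treatment of the reduction theory involved, including the semi-algebraic structure on arithmetic quotients.

$3)$ Two consequences: the norm estimates for flat sections in several variables, and the algebraicity of Hodge loci.
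\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic quotients}
Let $\G$ be a connected semi-simple $\QQ$-group and $G=\G(\RR)^+$. Fix a torsion-free arithmetic subgroup $\Ga\subset\G(\QQ)\cap G$, a compact subgroup $M\subset G$, and a maximal compact subgroup $K\supset M$. We write
\[
\pi:G/M\longrightarrow S_{\Ga,G,M}:=\Ga\backslash G/M
\]
for the quotient map. All Siegel sets are taken relative to $K$ (see Section~\ref{siegel}). Bakker, Klingler and Tsimerman showed that these quotients have a tame geometry. With the conditions on maximal compact subgroups added in their erratum, the result reads as follows \cite{BKT,BKT23}.

\begin{theor}\label{quotient}
\begin{itemize}
\item[(1)] There is exactly one structure of $\Ralg$-definable manifold on $S_{\Ga,G,M}$ for which $\pi$ is definable on every semi-algebraic Siegel set.
\item[(2)] Let $(\G',\Ga',M',K')$ be a second set of data, $\phi:\G'\to\G$ a $\QQ$-morphism, and $g\in G$. Assume that $\phi(\Ga')\subset\Ga$, that $\phi(M')\subset gMg^{-1}$, and that $\phi$ intertwines the Cartan involutions of $K'$ and $gKg^{-1}$. Then $\Ga'g'M'\mapsto\Ga\phi(g')gM$ is $\Ralg$-definable.
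\end{itemize}
\end{theor}

We include a proof, so that no statement of \cite{BKT} has to be assumed. The comparison with the Borel--Serre compactification made in \cite{BKT} is not needed for period maps, and we leave it aside.

\subsection{Moderate geometry of period maps}
Consider a polarized variation $\VV$ of pure $\ZZ$-Hodge structures on a smooth complex quasi-projective variety $S$. Take for $\G$ the adjoint group of its generic Mumford--Tate group, for $D=G/M$ the Mumford--Tate domain, and for $K$ the centralizer of the Weil operator at the base point. After passing to a finite \'etale cover of $S$, the monodromy lies in a group $\Ga$ as above. We then have a period map $\Phi_S$ to the connected Hodge variety $S_{\Ga,G,M}$. Our purpose is to give a simpler proof of the main theorem of \cite{BKT}, which places this map in the o-minimal structure $\Rae$ of \cite{DM}.

\begin{theor}[{\cite[Theorem 1.3]{BKT}}]\label{main}
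The period map $\Phi_S:S\to S_{\Ga,G,M}$ is definable in $\Rae$.
\end{theor}

The difficulty lies in the following local statement. For $z\in\FH^n$, with $\FH$ the upper half-plane, we always write $z=x+iy$.

\begin{theor}[{\cite[Theorem 1.5]{BKT}}]\label{finite}
Let $\tilde\Phi:\FH^n\to D$ lift a period map $(\Delta^*)^n\to S_{\Ga,G,M}$ with unipotent monodromy. For all $R,\eta>0$, finitely many Siegel sets cover the image under $\tilde\Phi$ of
\[
\FH^n_{R,\eta}=\{z\in\FH^n \mid |x_j|\le R\text{ and }y_j\ge\eta\text{ for all }j\}.
\]
\end{theor}

The proof in \cite{BKT} depends on two deep results. One is the case $n=1$, which Schmid derived from his $SL_2$-orbit theorem \cite[Cor.~5.29]{Schmid}. The other is the estimate of Hodge norms in several variables due to Cattani--Kaplan--Schmid \cite[Theorem 5.21]{CKS} and Kashiwara \cite{Ka}, used together with limit mixed Hodge structures and the simultaneous splitting of their filtrations. There are analytic approaches to the norm estimates, by Mochizuki \cite{Moc} and, in one variable, by Sabbah and Schnell \cite{SS}. We know of no earlier proof of Theorem~\ref{main} that does without this asymptotic theory; see \cite[\S1.1]{Deng} for a recent account.

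Neither result is used here. Our Hodge-theoretic input is listed in Section~\ref{inputs}, and all of it comes before the $SL_2$-orbit theorem in the logical development of \cite{Schmid}. Write the Weil operator as a fraction $A/L$, where $L$ is the squared norm of a generator of $\bigotimes_p\det F^p$. The proof has three steps.

\begin{itemize}
\item[(a)] On a nilpotent orbit in one variable, the Hodge form is a rational solution of a matrix differential equation. One identity, \eqref{casimir} below, gives the degree of $L$ and bounds the degrees of the entries of $A$. These degrees bound $A$ from above in any number of variables.
\item[(b)] On a nilpotent orbit, minus the second derivative of $\log L$ in any direction is a convex function. A tangent plane then bounds $L$ from below. This replaces the norm estimates.
\item[(c)] Expanding the identity $\det A=\pm L^r$, where $r$ is the rank, yields a rational basis in which the Hodge form is reduced. This replaces the splitting theorems.
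\end{itemize}

Several ideas are borrowed. The passage from Theorem~\ref{finite} to Theorem~\ref{main}, the translation into reducedness of the Hodge form, its expression through Gram determinants, and the testing of bounds on curves all come from \cite{BKT}. In particular Lemma~\ref{upper} is a variant of \cite[Lemma 4.5]{BKT}. In (a), comparison with a model metric is the method of Simpson \cite{Sim} and of \cite{SS}. Controlling a series in $y^{-1/2}$ by a Casimir operator is Schmid's idea \cite[\S9]{Schmid}; it becomes short here because we expand the metric itself and may use any $\mathfrak{sl}_2$-triple. The convexity in (b) is a form of the known negativity of kernels of Higgs fields \cite{Zuo}. The resulting bound on $L$ is known as a consequence of \cite{CKS}; compare \cite[\S V]{GG}. To our knowledge, its derivation from convexity and step (c) are new.

\subsection{Algebraicity of Hodge loci}
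The Hodge locus of $(S,\VV)$ consists of the points where the Mumford--Tate group is smaller than the generic one. It is the union of countably many irreducible analytic sets, the proper special subvarieties. The deduction given in \cite{BKT} now proves the following theorem of Cattani, Deligne and Kaplan \cite{CDK} without any $SL_2$-orbit theorem.

\begin{theor}\label{loci}
Every special subvariety of $(S,\VV)$ is a closed algebraic subvariety of $S$.
\end{theor}

\section{Preliminaries}

The notation $f\ll g$ means $|f|\le cg$ for some constant $c$, and $f\sim g$ means $f\ll g\ll f$.

\subsection{Siegel sets}\label{siegel}
By Chevalley's theorem $G/M$ is an orbit in a real algebraic representation of $\G$. It is therefore a semi-algebraic manifold with a semi-algebraic action of $G$.

Let $P$ be the group of real points of a parabolic $\QQ$-subgroup, and $P=N_PA_PM_P$ its rational Langlands decomposition relative to $K$. For $c>0$ let $A_{P,c}\subset A_P$ be the set where all simple roots exceed $c$. A \emph{Siegel set} is the image in $G/M$ of a set $UA_{P,c}W$, with $U\subset N_P$ and $W\subset M_PK\cap G$ relatively compact. We use three classical facts \cite[\S\S4, 12, 13, 15]{Borel}; see also \cite[\S2]{BJ}.

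\begin{itemize}
\item[(R1)] Any $\Ga$-translate of a Siegel set lies in an open semi-algebraic Siegel set.
\item[(R2)] Some finite union $\cF$ of open semi-algebraic Siegel sets satisfies $\Ga\cF=G/M$.
\item[(R3)] (Siegel.) Let $V_\ZZ$ be a lattice. An ordered basis of $V_\QQ$, with coordinates $\xi_i$, and a constant $c$ define a \emph{Siegel domain}: the set of quadratic forms
\begin{equation}\label{jacobi}
\sum_i a_i\Big(\xi_i+\sum_{j>i}n_{ij}\xi_j\Big)^2
\end{equation}
with $0<a_i\le ca_{i+1}$ and $|n_{ij}|\le c$. Given two Siegel domains, only finitely many $\GL(V_\ZZ)$-translates of the first meet the second.
\end{itemize}

\subsection{Reduced sets of quadratic forms}
Let $X$ be the space of positive definite symmetric bilinear forms on $V_\RR$ with some fixed discriminant.

\begin{defi}
For a basis $e=(e_1,\dots,e_r)$ of $V_\QQ$ and $c>0$, put
\[
\FT_{e,c}=\Big\{b\in X\ \Big|\ \prod_i\max_j|b(e_i,e_j)|\le c\Big\}.
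\]
A subset of $X$ is \emph{reduced} if finitely many of these closed sets cover it.
\end{defi}

\begin{lem}\label{domain}
Finitely many Siegel domains cover any reduced set.
\end{lem}

\begin{proof}
Let $b\in\FT_{e,c}$. Order the basis so that the numbers $m_i=\max_j|b(e_i,e_j)|$ are non-decreasing, and write $b$ in the form \eqref{jacobi}. We have $a_i\le m_i$ and $\prod m_i\le c$, while $\prod a_i$ is a fixed constant. Hence $a_i\sim m_i$, and so $a_i\ll a_{i+1}$. The relation $a_in_{ij}=b(e_i,e_j)-\sum_{l<i}a_ln_{li}n_{lj}$ gives $n_{ij}\ll1$ by induction on $i$.
\end{proof}

Now let $V_\QQ$ be a representation of $\G$ and $V_\ZZ$ a $\Ga$-stable lattice. Call $b_0\in X$ \emph{adapted to $K$} if the Cartan involution of $K$ acts on the image of $G$ as the inverse of the $b_0$-adjoint. Such forms exist, by the unitary trick. Given one, define $\iota:G/M\to X$ by $\iota(gM)=gb_0=b_0(g^{-1}\cdot,g^{-1}\cdot)$. The next proposition takes the place of the comparison results of \cite[7.5]{BHC} and \cite{Orr,OS}; see also \cite{BGST}.

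\begin{prop}\label{compare}
\begin{itemize}
\item[(1)] The image under $\iota$ of a Siegel set is reduced.
\item[(2)] Suppose $V$ is faithful, $Z\subset G/M$, and $\iota(Z)$ is reduced. Then $Z$ meets $\gamma\cF$ for only finitely many $\gamma\in\Ga$. In particular finitely many Siegel sets cover $Z$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The forms in question are $b=\omega ab_0$, with $a\in A_{P,c}$ and $\omega$ in a compact subset of $P$. Some $N_P$-conjugate of $A_P$ lies in a $\QQ$-split torus. So there are a basis $e$ of $V_\QQ$ and an element $u\in N_P$ such that $A_P$ acts on each $ue_i$ by a character $\chi_i$. Every weight of $A_P$ occurring in a vector of $Pe_i$ is then $\chi_i$ plus a non-negative combination of simple roots. Since $a$ is self-adjoint for $b_0$,
\[
b(e_i,e_j)=b_0(a^{-2}\omega^{-1}e_i,\omega^{-1}e_j)\ll a^{-2\chi_i}.
\]
It remains to note that $\prod_ia^{\chi_i}=\det a=1$.

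(2) By (1) and Lemma~\ref{domain}, finitely many Siegel domains cover $\iota(Z)$ and $\iota(\cF)$. Apply (R3), then (R2) and (R1).
\end{proof}

\subsection{Period maps and nilpotent orbits}\label{inputs}
Let $D_V$ be the space of Hodge structures of weight $k$ on a lattice $V_\ZZ$ of rank $r$, with given Hodge numbers and polarization $Q$. Let $\check D_V$ be its compact dual. A point $F\in D_V$ has a Weil operator $C$, of determinant $\pm1$, and a Hodge form $h(u,v)=Q(Cu,\bar v)$. Restricting $h$ to $V_\RR$ gives a point of $X$, which we identify with its Gram matrix in a fixed basis of $V_\RR$. A star denotes the adjoint for $h$.

Put $r_p=\dim F^p$. A \emph{frame} of $F$ is a basis $\sigma_1,\dots,\sigma_r$ of $V_\CC$ whose first $r_p$ vectors span $F^p$, for all $p$. To a frame we attach the positive number
\begin{equation}\label{L}
L=\prod_{p\,:\,0<r_p<r}\|\sigma_1\wedge\dots\wedge\sigma_{r_p}\|_h^2 .
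\end{equation}
The proof of Theorem~\ref{main} uses only the following facts about variations of Hodge structures.

\medskip\noindent
(H1) \emph{Curvature formulas} (\cite{Gri}, \cite[\S7]{Schmid}). Consider a horizontal holomorphic curve in $D_V$, with parameter $\zeta=x+iy$ and a holomorphic frame. Its Higgs field $\theta\,d\zeta$ satisfies
\[
h^{-1}\partial_\zeta h=-2\theta,\qquad
\partial_{\bar\zeta}\theta=[\theta^*,\theta],\qquad
\partial_\zeta\partial_{\bar\zeta}\log L=-\tr(\theta\theta^*).
\]
Since $\theta$ is nilpotent and $\theta^*=\bar\theta$, it follows that
\begin{equation}\label{curv}
\partial_x(h^{-1}\partial_xh)+\partial_y(h^{-1}\partial_yh)=0,\qquad
(\partial_x^2+\partial_y^2)\log L=-\tfrac12\tr\big((h^{-1}\partial_xh)^2\big).
\end{equation}

\medskip\noindent
(H2) \emph{Schwarz lemma} \cite[Cor.~3.17]{Schmid}. Horizontal holomorphic maps $\FH\to D_V$ are uniformly Lipschitz for the Poincar\'e metric and an invariant metric on $D_V$. As a consequence, the monodromy of a polarized integral variation on $\Delta^*$ is quasi-unipotent \cite[Lemma 4.5]{Schmid}.

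\medskip
Given commuting nilpotent infinitesimal isometries $N_1,\dots,N_n$ of $(V_\RR,Q)$, put $N(z)=\sum z_jN_j$. A \emph{nilpotent orbit} is a horizontal map $z\mapsto e^{N(z)}F$, with $F\in\check D_V$, which takes values in $D_V$ when all $y_j$ are large. Put $t(z)=(e^{2\pi iz_j})_j$.

\medskip\noindent
(H3) \emph{Nilpotent orbit theorem} \cite[Theorem 4.12]{Schmid}. Let $\tilde\Phi:\FH^n\to D_V$ come from a polarized integral variation on $(\Delta^*)^n$ with unipotent monodromies $e^{N_j}$. Then $\tilde\Phi(z)=e^{N(z)}\Psi(t(z))$ for a holomorphic map $\Psi:\Delta^n\to\check D_V$, and $\tilde\Phi^0(z)=e^{N(z)}\Psi(0)$ is a nilpotent orbit.

\medskip
We also need some linear algebra. Any nilpotent $N\in\End V_\RR$ belongs to a triple with $[Y,N]=-2N$, $[Y,N^+]=2N^+$ and $[N^+,N]=Y$. In a suitable basis of $V_\RR$ we have $Y^T=Y$ and $N^T=N^+$. The weight filtration $W_l(N)$ is the sum of the eigenspaces of $Y$ with eigenvalue at most $l$. It can be expressed through kernels and images of powers of $N$. So it is rational if $N$ is, and it is preserved by operators commuting with $N$. If $N$ is an infinitesimal isometry of $Q$, then $W_l(N)^\perp=W_{-l-1}(N)$.

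\section{Proof of Theorem \ref{quotient}}

Choose a faithful representation $V$ of $\G$ and a form $b_0$ adapted to $K$.

\subsection{Proof of Theorem \ref{quotient}(1)}
By Proposition~\ref{compare}, the set $\Ga_0=\{\gamma\in\Ga\mid\gamma\cF\cap\cF\ne\emptyset\}$ is finite. Embed $G/M$ semi-algebraically in some $\RR_{>0}^m$. Let $\rho\ge0$ be a continuous semi-algebraic function on $G/M$ which is positive exactly on $\cF$. For $1\le l\le m|\Ga_0|^2$ put
\begin{gather*}
\rho_l(\xi)=\rho(\xi)(1+l\xi_1+\dots+l^m\xi_m),\\
U_l=\{\xi\in\cF\mid\rho_l(\xi)>\rho_l(\gamma\xi)\text{ for all }\gamma\in\Ga_0\setminus\{1\}\}.
\end{gather*}
Each $U_l$ is open and semi-algebraic, and $\pi$ is injective on it. The group $\Ga$ acts freely, and each orbit meets $\cF$ in at most $|\Ga_0|$ points. Two distinct points of $\cF$ are separated by $\rho_l$ for all but at most $m$ values of $l$. So on each orbit some $\rho_l$ has a strict maximum, and the sets $\pi(U_l)$ cover $S_{\Ga,G,M}$.

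The transition maps are given piecewise by elements of $\Ga_0$, so we obtain an $\Ralg$-definable manifold. By Proposition~\ref{compare}, the restriction of $\pi$ to a semi-algebraic Siegel set is also given in these charts by finitely many elements of $\Ga$. It is therefore definable. Uniqueness holds because $\pi|_\cF$ is surjective.\qed

\subsection{Proof of Theorem \ref{quotient}(2)}
The lift $\tilde f(g'M')=\phi(g')gM$ is semi-algebraic, and $\iota\tilde f(g'M')=\phi(g')gb_0$. When $\G'$ acts on $V$ through $\phi$, the form $gb_0$ is adapted to $K'$. Let $\cF'\subset G'/M'$ be as in (R2). By Proposition~\ref{compare}(1) for $\G'$ and Proposition~\ref{compare}(2) for $\G$, finitely many Siegel sets cover $\tilde f(\cF')$. Hence $\pi\circ\tilde f$ is definable on $\cF'$, and so is the induced map of quotients.\qed

\section{Definability of the period map}

Take $V=\operatorname{Lie}\G$, with a $\Ga$-stable lattice and with $Q$ a negative multiple of the Killing form. Each point of $D$ defines a polarized Hodge structure on $V$. This gives an equivariant semi-algebraic embedding $D\subset D_V$, which is holomorphic and preserves horizontality. The Hodge form at the base point is adapted to $K$, and the associated map $\iota$ sends each point of $D$ to its Hodge form.

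\subsection{Proof of Theorem \ref{main} assuming Theorem \ref{finite}}
Choose a smooth compactification $\overline S$ of $S$ with normal crossing boundary. By compactness it suffices to prove definability near each point of $\overline S$. Take a coordinate polydisk centered at that point, with $(\Delta^*)^n\subset S$. The graph of $\Phi_S$ over $\Delta^n\cap S$ is the closure of its part over $(\Delta^*)^n$, so we may restrict to $(\Delta^*)^n$. By (H2), we may make the monodromy unipotent by pulling back under a semi-algebraic surjection $(t_j)\mapsto(t_j^m)$.

The map $t(z)$ is $\Rae$-definable on $\FH^n_{1,1}$, and sends it onto the set $0<|t_j|\le e^{-2\pi}$. In (H3), the matrix $e^{N(z)}$ is polynomial in $z$, and $\Psi$ is analytic near the closure of that set. Thus $\tilde\Phi$ is definable on $\FH^n_{1,1}$. By Theorems~\ref{finite} and~\ref{quotient}(1), so is $\pi\circ\tilde\Phi=\Phi_S\circ t$. Hence $\Phi_S$ is definable near the origin.\qed

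\medskip
By Proposition~\ref{compare}(2), Theorem~\ref{finite} follows from the next statement, whose proof occupies the rest of this section.

\begin{theor}\label{reduced}
Let $\tilde\Phi:\FH^n\to D_V$ be as in \textup{(H3)}, and let $h_z$ be the Hodge form of $\tilde\Phi(z)$. For all $R,\eta>0$ the set $\{h_z\mid z\in\FH^n_{R,\eta}\}$ is reduced.
\end{theor}

\subsection{The Weil operator as a fraction}
We first treat large $\eta$, and remove this restriction in Section~\ref{end}. We may thus translate $z$ by a large imaginary vector. After doing so, $\tilde\Phi^0$ maps $\FH^n$ into $D_V$, and $\Psi$ is holomorphic near the closed unit polydisk, with a holomorphic frame $f_1(t),\dots,f_r(t)$.

Let $\cO$ be the ring generated by the functions holomorphic near that polydisk and their conjugates. Regard $t$ and $y\in\RR^n$ as independent variables, and put
\[
F(t,y)=e^{iN(y)}\Psi(t),\qquad\text{so that}\qquad\tilde\Phi(z)=e^{N(x)}F(t(z),y).
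\]
We give $F(t,y)$ the frame $\sigma_a=e^{iN(y)}f_a(t)$.

\begin{lem}\label{fraction}
There are $L\in\cO[y]$ and $A\in\End V_\CC\otimes\cO[y]$ such that, whenever $F(t,y)\in D_V$, the number \eqref{L} is $L(t,y)$ and the Weil operator is $A(t,y)/L(t,y)$.
\end{lem}

\begin{proof}
The Hodge decomposition is orthogonal for the constant hermitian form $B(u,v)=i^{-k}Q(u,\bar v)$, and $h=(-1)^pB$ on $H^{p,k-p}$. So the $p$-th factor of \eqref{L} equals $\det\big(B(\sigma_a,\sigma_b)\big)_{a,b\le r_p}\in\cO[y]$ up to a fixed sign. By Cramer's rule, this determinant is a denominator for the $B$-orthogonal projection onto $F^p$. The Weil operator is a fixed linear combination of these projections and the identity.
\end{proof}

For $f\in\cO[y]$ we write $f^0(y)=f(0,y)$. Thus $L^0$ and $A^0$ are the polynomials attached to the nilpotent orbit $\tilde\Phi^0$.

\subsection{Differential equations on a nilpotent orbit}
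On any nilpotent orbit $e^{N(z)}F$ we use the frame obtained by applying $e^{N(z)}$ to a frame of $F$. We regard $h$ and $L$ as functions of $y$ by evaluating at $z=iy$.

\begin{lem}\label{ode}
Let $a\in\RR^n$ and $N=N(a)$, and let a prime denote the derivative in the direction $a$. Then
\begin{equation}\label{nahm}
(h^{-1}h')'=[N,N^*],\qquad(\log L)''=-\tr(NN^*).
\end{equation}
Moreover, if $E\in\End V_\RR$ commutes with all $N_j$, then $\tr(EE^*)$ is a convex function of $y$.
\end{lem}

\begin{proof}
Consider the curve $\zeta\mapsto e^{\zeta N}e^{iN(y)}F$ near $\zeta=0$. Translating $\zeta$ by a real number $x$ leaves $L$ unchanged and replaces $h$ by $e^{-xN^T}he^{-xN}$. So on this curve $h^{-1}\partial_xh=-e^{xN}(N+N^*)e^{-xN}$, with the adjoint taken at $x=0$. Substituting in \eqref{curv} and using $\tr N^2=0$ gives \eqref{nahm}.

The operator $H=h^{-1}h'$ is self-adjoint, and $(E^*)'=[E^*,H]$. By \eqref{nahm} and $[E^*,N^*]=0$,
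\[
(E^*)''=[[E^*,H],H]+[[E^*,N],N^*].
\]
Therefore
\[
\tr(EE^*)''=\tr\big([H,E][H,E]^*\big)+\tr\big([N^*,E][N^*,E]^*\big)\ge0.\qedhere
\]
\end{proof}

\subsection{Nilpotent orbits in one variable}
On a nilpotent orbit $e^{\zeta N}F$ in one variable, $L(y)$ is a polynomial and $h(y)$ is a rational function, by the proof of Lemma~\ref{fraction}. Put $W=W(N)$.

\begin{prop}\label{one}
As $y\to\infty$:
\begin{itemize}
\item[(1)] $h(u,u)\ll y^l$ if and only if $u\in W_l$;
\item[(2)] $h(u,v)\ll y^l$ for all $u\in W_l$ and all $v\in V_\RR$.
\end{itemize}
Moreover $\deg L=\frac12\sum_ll^2\dim(W_l/W_{l-1})$.
\end{prop}

\begin{proof}
Choose $Y$, $N^+$ and a basis as at the end of Section~\ref{inputs}. Put $\delta=y\frac{d}{dy}$ and
\[
q=y^{-Y/2}\,h\,y^{-Y/2},\qquad\alpha=\delta q+\tfrac12[Y,q],\qquad\beta=[N^+,q].
\]
The matrix $q$ is symmetric and positive definite, has constant determinant, and is a rational function of $y^{1/2}$. Conjugation by $y^{Y/2}$ turns $h^{-1}\delta h$, $yN$ and $yN^*$ into $Y+q^{-1}\alpha$, $N$ and $N^++q^{-1}\beta$ respectively. The first equation of \eqref{nahm} says that $(\delta-1)(h^{-1}\delta h)=[yN,yN^*]$. It therefore becomes
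\[
(\delta-\tfrac12\ad Y-1)(q^{-1}\alpha)=[N,q^{-1}\beta].
\]
Now $\delta q-\frac12[Y,q]=\alpha^T$ and $[N,q]=-\beta^T$. Expanding by the Leibniz rule and multiplying on the left by $q$, we get
\begin{equation}\label{casimir}
(\delta^2-\delta-\Omega)\,q=\alpha^Tq^{-1}\alpha+\beta^Tq^{-1}\beta,
\end{equation}
where $\Omega=\frac14(\ad Y)^2+\frac12\ad Y+\ad N\ad N^+$. This is the Casimir operator of $\End V_\RR$. It acts by $m(m+2)/4$ on an irreducible submodule of highest weight $m$.

\smallskip
\emph{The leading term.} Put $\kappa=\tr q$. The trace of \eqref{casimir} and the Cauchy--Schwarz inequality give
\[
(\delta^2-\delta)\kappa=\tr(\alpha^Tq^{-1}\alpha)+\tr(\beta^Tq^{-1}\beta)\ \ge\ \frac{(\tr\alpha)^2}{\tr q}=\frac{(\delta\kappa)^2}{\kappa}.
\]
If $\kappa\sim y^\lambda$, then dividing by $\kappa$ and letting $y\to\infty$ gives $\lambda^2-\lambda\ge\lambda^2$. So $\lambda\le0$ and $q$ is bounded. As $\det q$ is constant, we have a convergent expansion
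\[
q=\sum_{m\ge0}q_my^{-m/2}\qquad\text{with $q_0$ positive definite.}
\]
This proves (1). It also shows that $(\delta^2-\delta)\kappa\to0$, so $\alpha$ and $\beta$ tend to $0$. Hence $q_0$ commutes with $Y$ and $N^+$, and thus with the whole triple. By the second equation of \eqref{nahm},
\[
\deg L=\lim_{y\to\infty}\tr(yN\cdot yN^*)=\tr(NN^+)=\tfrac12\tr Y^2,
\]
which is the last assertion.

\smallskip
\emph{The other terms.} Let $\cE_m\subset\End V_\RR$ be the sum of the irreducible submodules of highest weight at most $m$. Then $\cE_l\cE_m\subset\cE_{l+m}$ and $q_0^{\pm1}\in\cE_0$. We claim that $q_m\in\cE_m$ for all $m$. Let $m\ge1$ and assume the claim for smaller indices. For $l<m$, the coefficients of $y^{-l/2}$ in $q^{-1}$, $\alpha$, $\alpha^T$, $\beta$ and $\beta^T$ then lie in $\cE_l$. Since $\alpha$ and $\beta$ have no constant term, only such coefficients contribute to the term in $y^{-m/2}$ on the right of \eqref{casimir}. Therefore
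\[
\big(\tfrac14m(m+2)-\Omega\big)q_m\in\cE_m.
\]
The operator on the left is invertible on $\End V_\RR/\cE_m$, which proves the claim.

If $Yu=lu$ and $Yv=l'v$, the claim shows that $u^Tq_mv=0$ for $m<|l-l'|$. So
\[
h(u,v)=y^{(l+l')/2}\,u^Tqv\ll y^{\min(l,l')},
\]
and (2) follows by bilinearity.
\end{proof}

\subsection{Upper bounds}
We return to $n$ variables. For $1\le j\le n$ put
\[
M_j=N_1+\dots+N_j,\qquad W^j=W(M_j),\qquad d_j=\tfrac12\sum_ll^2\dim(W^j_l/W^j_{l-1}).
\]
Write $\one$ for any vector all of whose entries are $1$. A \emph{test line of type $j$} is a map
\[
\tau\longmapsto(t,y)=\big((0,t'),(\tau a,y')\big),
\]
where $a\in\ZZ_{>0}^j$, where $y'=\Ima z'$ for some $z'\in\FH^{n-j}$, and where $t'$ is either $t(z')$ or $0$. Elements of $\cO[y]$ restrict to polynomials in $\tau$ on a test line. The zero polynomial has degree $-\infty$.

\begin{lem}\label{degrees}
On every test line of type $j$, the degree of $L$ is $d_j$, and for $u\in W^j_l$ the degree of $Au$ is at most $d_j+l$.
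\end{lem}

\begin{proof}
Put $N=N(a,0)$. The map $\zeta\mapsto e^{\zeta N}e^{iN(0,y')}\Psi(0,t')$ is a nilpotent orbit. Indeed, if $t'=0$ it is a restriction of $\tilde\Phi^0$. If $t'=t(z')$, it is obtained by applying (H3) to $\zeta\mapsto\tilde\Phi(\zeta a,z')$ and translating by the real element $e^{-N(0,x')}$. Its values at $\zeta=i\tau$ are the filtrations $F(t,y)$ on the test line. Proposition~\ref{one} therefore gives the lemma, provided that $W(N)=W^j$.

By (H2), applied to one variable at a time, the points $\tilde\Phi^0(i\tau a,i\one)$ and $\tilde\Phi^0(i\tau\one,i\one)$ stay at bounded distance. So their Hodge forms are mutually bounded, and $W(N)=W^j$ by Proposition~\ref{one}(1).
\end{proof}

Let $\Sigma\subset\FH^n$ be the sector $y_1\ge\dots\ge y_n\ge1$. Put $y_{n+1}=1$ and $s_j=y_j/y_{j+1}$, so that $\Sigma$ is given by $s_j\ge1$ for all $j$. A monomial $y_1^{m_1}\cdots y_n^{m_n}$ equals $s^\mu=\prod s_j^{\mu_j}$, where $\mu_j=m_1+\dots+m_j$. Inequalities between multi-indices are meant componentwise.

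\begin{lem}\label{upper}
Let $f\in\cO[y]$ and $\nu\in\ZZ^n$. Suppose that for each $j$, the degree of $f$ on every test line of type $j$ is at most $\nu_j$. Then $f^0$ involves only monomials $s^\mu$ with $\mu\le\nu$, and on $\Sigma$
\[
f(t(z),y)-f^0(y)\ll e^{-y_n}s^\nu .
\]
In particular $f(t(z),y)\ll s^\nu$ on $\Sigma$.
\end{lem}

\begin{proof}
First, an element $g\in\cO[y]$ (in any number of variables) with $g(t(z),\Ima z)\equiv0$ is zero. To see this, treat $z$ and $\bar z$ as independent variables; the identity persists by analytic continuation. Translating $z$ alone by integer vectors fixes $t$ and $\bar t$, and moves $y=(z-\bar z)/2i$ through a Zariski dense set.

Write $f=\sum_\mu f_\mu(t)s^\mu$. Since $\ZZ_{>0}^j$ is Zariski dense, the hypothesis says that the terms of $f$ of total degree greater than $\nu_j$ in $y_1,\dots,y_j$ cancel when $t=(0,t(z'))$ and $y'=\Ima z'$. By the previous paragraph,
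\[
\mu_j>\nu_j\quad\Longrightarrow\quad f_\mu\text{ vanishes on }\{t_1=\dots=t_j=0\}.
\]
This gives the assertion on $f^0$.

We now bound each term of $f-f^0$. If $\mu\le\nu$, then $s^\mu\le s^\nu$ and $f_\mu(t)-f_\mu(0)\ll e^{-2\pi y_n}$. Otherwise let $j$ be the least index with $\mu_j>\nu_j$. Then $f_\mu(0)=0$ and $f_\mu(t)\ll e^{-2\pi y_j}$. Also $s^{\mu-\nu}$ is bounded by a power of $y_j$, because $1\le s_i\le y_j$ for $i\ge j$.
\end{proof}

\subsection{The lower bound}
Put $d=(d_1,\dots,d_n)$.

\begin{prop}\label{lower}
The coefficient of $s^d$ in $L^0$ is non-zero, and $L(t(z),y)\sim s^d$ for $z\in\Sigma$ with $y_n$ large.
\end{prop}

\begin{proof}
By Lemmas~\ref{degrees} and~\ref{upper}, $L^0/s^d$ is a polynomial in the $1/s_j$, and $L-L^0\ll e^{-y_n}s^d$. So both assertions will follow from the bound $L^0\gg s^d$ on $\Sigma$.

Fix $j$, write $y'=(y_{j+1},\dots,y_n)$, and put $\ell_j(\tau,y')=\log L^0(\tau\one,y')$. By Lemma~\ref{degrees} we have $L^0(\tau\one,y')=\tau^{d_j}\rho(1/\tau,y')$, for a polynomial $\rho$ which is positive on $[0,1]\times\{\one\}$. Hence
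\[
-\partial_\tau^2\ell_j=d_j\tau^{-2}+\tau^{-3}\psi(1/\tau,y'),
\]
with $\psi$ smooth near $[0,1]\times\{\one\}$. By Lemma~\ref{ode}, the left side equals $\tr(M_jM_j^*)$ and is convex in $y'$. It therefore lies above its tangent plane at $y'=\one$. This gives a constant $c>0$ such that
\[
-\partial_\tau^2\ell_j\ \ge\ d_j\tau^{-2}-2c\,y_{j+1}\tau^{-3}
\qquad\text{for }\tau\ge1\text{ and }y_{j+1}\ge\dots\ge y_n\ge1 .
\]
Since $\partial_\tau\ell_j\to0$ as $\tau\to\infty$, integration over $[\tau,\infty)$ yields $\partial_\tau\ell_j\ge d_j\tau^{-1}-c\,y_{j+1}\tau^{-2}$. A second integration, over $[y_{j+1},y_j]$, yields
\[
\ell_j(y_j,y')-\ell_j(y_{j+1},y')\ \ge\ d_j\log s_j-c .
\]
When we sum over $j$, the left sides telescope to $\log L^0(y)-\log L^0(\one)$.
\end{proof}

\subsection{Proof of Theorems \ref{reduced} and \ref{finite}}\label{end}
For $w\in\ZZ^n$ put $W_w=\bigcap_jW^j_{w_j}$. This subspace is rational and stable under every $N_j$. For $u\in W_w$, Lemmas~\ref{degrees} and~\ref{upper} give $Au\ll s^{d+w}$ on $\Sigma$. The Weil operator of $\tilde\Phi(z)$ is $e^{N(x)}(A/L)e^{-N(x)}$. So by Proposition~\ref{lower}, for $z\in\Sigma\cap\FH^n_{R,\eta}$ with $\eta$ large,
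\begin{equation}\label{rows}
h_z(u,v)\ll s^w\qquad\text{for all }u\in W_w\text{ and }v\in V_\RR .
\end{equation}

\medskip\noindent
\textbf{Claim.} There are $w^1,\dots,w^r\in\ZZ^n$ with sum $0$, and a basis $e$ of $V_\QQ$ with $e_i\in W_{w^i}$.

\medskip
Write $A^0=\sum_\mu A_\mu s^\mu$. By Lemmas~\ref{degrees} and~\ref{upper}, $A_\mu$ kills $W^j_l$ whenever $\mu_j>d_j+l$. The form $Q(A_\mu u,v)$ is symmetric, being a coefficient of $L^0$ times the Hodge form of $\tilde\Phi^0(iy)$. So the image of $A_\mu$ is orthogonal to $W^j_{\mu_j-d_j-1}$ for every $j$. In other words it lies in $W_{d-\mu}$.

Now $\det A^0=\pm(L^0)^r$. As $s^d$ occurs in $L^0$ and all other exponents of $L^0$ are smaller, $s^{rd}$ occurs in $\det A^0$. Expand this determinant multilinearly in the columns. We find $\mu^1,\dots,\mu^r$ with sum $rd$ such that the vectors $v_1,\dots,v_r$ are linearly independent, where $v_i$ is the $i$-th column of $A_{\mu^i}$. Put $w^i=d-\mu^i$, and take for $e_i$ a rational vector of $W_{w^i}$ close to $v_i$. This proves the claim.

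\medskip
By \eqref{rows} and the claim,
\[
\prod_i\max_j|h_z(e_i,e_j)|\ll\prod_is^{w^i}=1 .
\]
Applying this to each of the $n!$ orderings of the variables proves Theorem~\ref{reduced} for $\eta$ large.

For arbitrary $\eta$, compactify $\FH^n_{R,\eta}$ by allowing $y_j=\infty$. It suffices to treat a neighborhood of each point $z^\circ$ of this compactification. For each $j$ such that $z^\circ_j$ is finite, substitute $z_j=z_j^\circ+\frac\eta2e^{2\pi i\tilde z_j}$ with $\tilde z_j\in\FH$. The resulting map is again as in (H3), with trivial monodromy in the new variables. By the case already proved, finitely many sets $\FT_{e,c}$ contain the forms $h_z$ for $z$ near $z^\circ$ and off the hyperplanes $z_j=z_j^\circ$. These sets are closed, so the restriction on $z_j$ can be dropped. This completes the proof of Theorem~\ref{reduced}, and hence of Theorems~\ref{finite} and~\ref{main}.\qed

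\begin{rem}
The norm estimates of \cite{CKS,Ka} for flat sections are a by-product. Where \eqref{rows} holds, $h_z$ is bounded by a multiple of the form $\sum_is^{w^i}\xi_i^2$, with $\xi_i$ the coordinates in the basis $e$. Both forms have constant determinant, so they are mutually bounded. The basis $e$ also splits each $W^j$, since $\sum_iw^i_j=0=\sum_ll\dim(W^j_l/W^j_{l-1})$.
\end{rem}

\section{Algebraicity of Hodge loci: proof of Theorem \ref{loci}}

We follow \cite[\S5]{BKT}. The statement is unaffected by a finite \'etale cover of $S$. Given $gM\in D$, let $\G'\subset\G$ be the derived group of its Mumford--Tate group, and put $Z=\pi(G'gM)$. The set $Z$ is a closed analytic subset of $S_{\Ga,G,M}$, and the special subvarieties of $S$ are the irreducible components of the sets $\Phi_S^{-1}(Z)$; see \cite{K17}.

The Cartan involution of $gKg^{-1}$ is conjugation by the Weil operator of $gM$. It preserves $G'$, and so restricts to a Cartan involution of $G'$. Theorem~\ref{quotient}(2), with $\Ga'=\Ga\cap G'$ and $M'=G'\cap gMg^{-1}$, shows that $Z$ is definable. By Theorem~\ref{main}, $\Phi_S^{-1}(Z)$ is $\Rae$-definable. Finally, Peterzil and Starchenko proved that a closed analytic subset of a complex algebraic manifold which is $\Rae$-definable is algebraic \cite[Theorem 4.4 and Cor.~4.5]{PS}.\qed

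\begin{thebibliography}{BGST23}

\bibitem[BGST23]{BGST} B. Bakker, T. W. Grimm, C. Schnell, J. Tsimerman, \emph{Finiteness for self-dual classes in integral variations of Hodge structure}, \'Epijournal G\'eom. Alg\'ebrique (2023), arXiv:2112.06995.

\bibitem[BKT20]{BKT} B. Bakker, B. Klingler, J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. 33 (2020), 917--939, arXiv:1810.04801.

\bibitem[BKT23]{BKT23} B. Bakker, B. Klingler, J. Tsimerman, Erratum to \cite{BKT}, J. Amer. Math. Soc. 36 (2023).

\bibitem[Bor69]{Borel} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BHC62]{BHC} A. Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[BJ06]{BJ} A. Borel, L. Ji, \emph{Compactifications of locally symmetric spaces}, J. Differential Geom. 73 (2006), 263--317.

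\bibitem[CDK95]{CDK} E. Cattani, P. Deligne, A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem[CKS86]{CKS} E. Cattani, A. Kaplan, W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986), 457--535.

\bibitem[Den26]{Deng} H. Deng, \emph{Definability of Kato--Usui spaces and extended period maps}, arXiv:2612.47803.

\bibitem[DM94]{DM} L. van den Dries, C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem[GG18]{GG} M. Green, P. Griffiths, \emph{Positivity of vector bundles and Hodge theory}, arXiv:1803.07405.

\bibitem[Gri70]{Gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[Kas85]{Ka} M. Kashiwara, \emph{The asymptotic behavior of a variation of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. 21 (1985), 853--875.

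\bibitem[Kli17]{K17} B. Klingler, \emph{Hodge loci and atypical intersections: conjectures}, arXiv:1711.09387.

\bibitem[Moc02]{Moc} T. Mochizuki, \emph{Asymptotic behaviour of tame nilpotent harmonic bundles with trivial parabolic structure}, J. Differential Geom. 62 (2002), 351--559.

\bibitem[Orr18]{Orr} M. Orr, \emph{Height bounds and the Siegel property}, Algebra Number Theory 12 (2018), 455--478.

\bibitem[OS23]{OS} M. Orr, C. Schnell, \emph{Correction to the article Height bounds and the Siegel property}, Algebra Number Theory 17 (2023), no.~6.

\bibitem[PS09]{PS} Y. Peterzil, S. Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. Reine Angew. Math. 626 (2009), 39--74.

\bibitem[SS22]{SS} C. Sabbah, C. Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sch73]{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

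\bibitem[Sim90]{Sim} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem[Zuo00]{Zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000), 279--301.

\end{thebibliography}

\end{document}
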